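\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd,xspace,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\Nat}{\mathbb N}
\newcommand{\W}{\mathbb W}
\newcommand{\U}{\ensuremath{\mathsf U}\xspace}
\newcommand{\logic}{\textup{MSO+}\ensuremath{\mathsf{U^{fin}}}\xspace}
\newcommand{\oo}{\mathsf o}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\mathit{val}}
\newcommand{\size}{\mathit{size}}
\newcommand{\step}{\mathit{step}}
\newcommand{\app}{\mathit{app}}
\newcommand{\out}{\mathit{out}}
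\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathsf p}
\newcommand{\dd}{\mathsf d}
\newcommand{\Xv}{\mathsf X}
\newcommand{\Yv}{\mathsf Y}
\newcommand{\Fv}{\mathsf F}

\begin{document}

\title{Recursion Schemes and the \U Quantifier: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parys proved that trees generated by higher-order recursion schemes can be
model-checked against MSO extended with the unbounding quantifier \U, provided
that the parameters of \U are finite sets. We give a short proof of this
theorem which assumes no earlier result on unboundedness for schemes. Its core
is one translation of finite lambda-terms, a form of differentiation over the
max-plus semiring. The translation lowers the order by one, and replaces a
number $v$ by a number between $\log_2 v$ and $v$. By repeating it, we reduce
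the \U quantifier to emptiness and finiteness of context-free languages.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{higher-order recursion scheme}, or simply a \emph{scheme}, is a
simply-typed recursive program whose output is a possibly infinite tree.
Ong~\cite{Ong06} showed that such trees have decidable MSO theories. Broadbent,
Carayol, Ong, and Serre~\cite{BCOS10,BCOS21} strengthened this to \emph{logical
reflection}: a scheme can be modified so that it marks the nodes having a given
MSO property.

MSO cannot say that a quantity is unbounded. For this purpose
Boja\'nczyk~\cite{Boj04} introduced the quantifier \U, where $\U\Fv.\psi$ means
that there is no bound on the size of finite sets $\Fv$ satisfying $\psi$.
Adding \U to MSO without restrictions gives an undecidable theory even for
$(\Nat,<)$~\cite{BPT16}. The logic \logic keeps quantification over infinite
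sets, but permits $\U\Fv.\psi$ only if every free variable of $\psi$ ranges
over finite sets. Our aim is a simpler proof of the following result.

\begin{thm}[Parys~\cite{Par20a}]\label{thm:main}
There is an algorithm which, given a scheme $\Gg$ and an \logic sentence
$\varphi$, determines whether $\varphi$ is true in the tree generated by $\Gg$.
\end{thm}

The original proof uses logical types to translate formulae into nested
automata. These automata are then simulated using three results on schemes:
logical reflection, closure under tree transducers (obtained through
collapsible pushdown systems), and reflection for the simultaneous
unboundedness problem. The real difficulty of \U lies in the last of them,
which is proved in a separate paper~\cite[Theorem~10.1]{Par20b} by means of an
intersection type system with flags and markers. The later work of Badyl and
Parys~\cite{BP24} on a related logic rests on the same three results. A simpler
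type system for unboundedness was studied by Barozzini, Parys, and
Wr\'oblewski~\cite{BPW22}, but they prove it complete only for safe schemes.

Of the three results we keep only logical reflection, which concerns plain MSO.
(Theorem~\ref{thm:main} contains Ong's theorem, and we do not reprove that
part.) Everything about unboundedness is proved here, for all schemes, safe or
not. We use no intersection types, pushdown systems, transducers, or nested
automata. Their place is taken by a translation of finite lambda-terms, whose
correctness is checked by two structural inductions. Since the translation is
compositional, it gives not only a decision procedure, but also a finite
automaton recognizing the terms of unbounded value. This is what allows us to
handle nested occurrences of \U.

Several ideas come from earlier work. Removing \U by annotating the tree is the
strategy of Parys~\cite{Par20a}. Deciding unboundedness by induction on the
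order is due to Hague, Kochems, and Ong~\cite{HKO16} and, for all schemes, to
Clemente, Parys, Salvati, and Walukiewicz~\cite{CPSW16}. They alternate two
transformations, one selecting a heavy branch and one lowering the order; our
logarithmic estimate is their heavy-branch estimate. Order reductions which
replace a function of ground arguments by its coefficients, or by its table,
appear in~\cite{KDG20,AK20} and~\cite{Par20c}, respectively. Our clauses for
application and abstraction are those of the forward-mode automatic
differentiation of V\'ak\'ar and Smeding~\cite{VS22}. Building a finite
abstraction of terms into a scheme is a technique of Haddad~\cite{Had13} and of
Salvati and Walukiewicz~\cite{SW15}. What we add is the observation that
max-plus differentiation selects the heavy branch and lowers the order in one
compositional step.

Section~\ref{sec:prelim} fixes the definitions. The translation is presented in
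Section~\ref{sec:order}, and Theorem~\ref{thm:main} is derived from it in
Section~\ref{sec:main}. In Section~\ref{sec:ext} we recover reflection and
selection for \logic.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Sorts and trees}

\emph{Sorts} are given by the grammar $\alpha::=\oo\mid\alpha\to\alpha$. Their
\emph{order} is defined by $\ord(\oo)=0$ and
$\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.

Trees are finite or infinite, and are labeled by letters from a finite ranked
alphabet. We write $a(T_1,\dots,T_r)$ for the tree with root label $a$ and
immediate subtrees $T_1,\dots,T_r$, and $T{\restriction}_u$ for the subtree of
$T$ at a node $u$. To \emph{mark} a set of nodes is to add to every label a bit
telling whether the node is in the set. An \emph{expansion} of $T$ is obtained
from $T$ by marking finitely many sets. A formula or an automaton designed for
$T$ can be used on an expansion of $T$, by ignoring the added bits.

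\subsection*{Higher-order recursion schemes}

A \emph{scheme} has a finite set of sorted \emph{symbols}, divided into letters
and nonterminals. A letter of rank $r$ has sort $\oo\to\dots\to\oo\to\oo$, with
$r$ arguments. One nonterminal $N_0$, of sort $\oo$, is initial.
\emph{Applicative terms} are built from symbols and variables by well-sorted
application. Each nonterminal $N$ has one rule
\[
  N\,x_1\cdots x_k\to K_N,
\]
where both sides are applicative terms of sort $\oo$, and $K_N$ uses no
variables besides $x_1,\dots,x_k$.

Let $K$ be a closed applicative term of sort $\oo$. To obtain its tree
$\BT(K)$, we keep applying the rule for the head symbol. If this leads to
$a\,K_1\cdots K_r$ for a letter $a$, then
$\BT(K)=a(\BT(K_1),\dots,\BT(K_r))$. Otherwise $\BT(K)$ is a special leaf
$\omega$. The scheme \emph{generates} $\BT(N_0)$.

\begin{fact}[\cite{Had12,SW15}]\label{fact:productive}
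From a scheme one can construct a scheme generating the same tree, except that
all leaves $\omega$ are replaced by an ordinary letter of rank $0$.
\end{fact}

We therefore assume that generated trees do not contain $\omega$.

\begin{rem*}
The schemes of~\cite{Par20a} may have lambda-binders inside rules, and may use
one letter with several arities. Neither feature adds generality. Binders can
be removed effectively by introducing new nonterminals~\cite{SW16}, and a
letter can be split into finitely many ranked copies.
\end{rem*}

\subsection*{The logic}

There are two kinds of variables, ranging over arbitrary sets of nodes and over
finite sets of nodes. Atomic formulae say that all nodes of $\Xv$ have label
$a$, that $\Xv\subseteq\Yv$, or that $\Xv$ and $\Yv$ are singletons consisting
of a node and its $i$-th child. Formulae of MSO are built from these using
Boolean connectives and existential quantification over variables of either
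kind. This is as expressive as the usual MSO, since finiteness is MSO-definable
in our trees.

In \logic one may also write $\U\Fv.\psi$, provided that $\Fv$ and all free
variables of $\psi$ are finite-set variables. This formula is true if for every
$n\in\Nat$ some finite set of at least $n$ nodes, taken as $\Fv$, makes $\psi$
true.

\section{Lowering the order of weighted lambda-terms}\label{sec:order}

Let $\W=\{\bot<0<1<2<\dots<\infty\}$. We write $\vee$ for maximum and $+$ for
addition, where $\bot+v=\bot$ for all $v$, including $\infty$. This is a
commutative semiring with sum $\vee$ and product $+$. We put $2^\bot=0$ and
$2^\infty=\infty$.

In this section a \emph{term} is a finite simply-typed lambda-term, in which
one may also use constants $\bot,0,1$ of sort $\oo$, and form $M\vee N$ and
$M+N$ from terms of sort $\oo$. There is no recursion. Terms have their usual
meaning in the model where $\sem\oo=\W$ and $\sem{\alpha\to\beta}$ consists of
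the Scott-continuous functions, ordered pointwise. The operations $\bot$,
$\vee$, and $s+(\cdot)$ for $s\in\W$ extend pointwise to all sorts, and the
extensions are expressible by terms.

We use products as abbreviations. A \emph{type} is a finite tuple of sorts, and
its order is the greatest order of a component. A term, variable, or value of a
type is a tuple of such objects. The type $A\times B$ is the concatenation of
$A$ and $B$, with projections $\pi_1,\pi_2$. For $A=(\alpha_1,\dots,\alpha_k)$
and $B=(\beta_j)_j$, the type $A\to B$ is
$(\alpha_1\to\dots\to\alpha_k\to\beta_j)_j$.

A function $\sem A\to\sem B$ is \emph{definable} if it is given by a term of
type $B$ with a free variable of type $A$; algorithms represent it by this
term. When $A$ and $B$ have order $0$, beta-normalization turns each component
of the term into a \emph{polynomial}, that is, a term built from ground
variables using only $\bot,0,1,\vee,+$.

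Fix a finite set $C$. \emph{Expressions} over $C$ are given by the grammar
$K::=c\mid K\,K$, where $c\in C$; they carry no sorts. An \emph{evaluator}
$\Ee$ consists of a type $A$ and definable functions
\[
  \step\colon\sem A^C\to\sem A^C,\qquad
  \app\colon\sem A\times\sem A\to\sem A,\qquad
  \out\colon\sem A\to\W .
\]
Let $z_n=\step^n(\bot)$, so that $z_\infty=\sup_n z_n$ is the least fixed point
of $\step$. For $n\in\Nat\cup\{\infty\}$ put
\[
  \Ee_n(c)=z_n(c),\qquad \Ee_n(K\,L)=\app(\Ee_n(K),\Ee_n(L)).
\]
The \emph{weight} of $K$ is $\out(\Ee_\infty(K))$. By continuity, it equals
$\sup_{n\in\Nat}\out(\Ee_n(K))$.

The goal of this section is to show that expressions of infinite weight form an
effectively regular set.

\begin{lem}\label{lem:regular}
Given an evaluator, one can compute a finite set $H$ with a binary operation
$*$, a subset $H_\infty\subseteq H$, and a function $h\colon C\to H$ with the
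following property. If $h$ is extended to expressions by $h(K\,L)=h(K)*h(L)$,
then $K$ has weight $\infty$ exactly when $h(K)\in H_\infty$.
\end{lem}

The proof goes by induction on the order, and the next lemma provides the
induction step.

\begin{lem}\label{lem:lower}
For every type $A$ there are a type $A^\dagger$, computable from $A$, and a
relation ${\sim}\subseteq\sem A\times\sem{A^\dagger}$, both defined
componentwise, such that
\begin{enumerate}
\item $\ord(A^\dagger)\le\max(\ord(A)-1,0)$, and $\bot\sim\bot$;
\item $\oo^\dagger=\oo\times\oo\times\oo$, and $v\sim(p_0,p_1,d)$ implies
      $d+1\le v\le 2^d$;
\item from a definable $f\colon\sem A\to\sem B$ one can compute a definable
      $f^\dagger\colon\sem{A^\dagger}\to\sem{B^\dagger}$ such that $v\sim w$
      implies $f(v)\sim f^\dagger(w)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Suppose that $\ord(A)>0$. Let $\Ee'$ be the evaluator with type $A^\dagger$,
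with functions $\step^\dagger$ and $\app^\dagger$, and with the last component
of $\out^\dagger$ as its output. Induction on $n$ gives
$\Ee_n(c)\sim\Ee'_n(c)$ for all $c\in C$ and $n\in\Nat$, and then induction on
$K$ gives $\Ee_n(K)\sim\Ee'_n(K)$. The corresponding outputs $v_n$ and $d_n$
thus satisfy $d_n+1\le v_n\le2^{d_n}$. Hence $K$ has weight $\infty$ in $\Ee$
if and only if it has weight $\infty$ in $\Ee'$, and we apply the induction
hypothesis to $\Ee'$.

Suppose now that $\sem A=\W^m$, so that $\step$, $\app$, and $\out$ are tuples
of polynomials. Merging all natural numbers into one element $\mathsf{fin}$ is
a semiring congruence on $\W$. Let $H=\{\bot,\mathsf{fin},\infty\}^m$, and let
$h(K)$ be the image of $\Ee_\infty(K)$ in $H$. Evaluating $\app$ in the
quotient gives $*$, and evaluating $\out$ gives $H_\infty$.

It remains to compute $h$ on $C$, that is, the image of $z_\infty$. Write each
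coordinate of $\step$ as a maximum of zero or more monomials. For each monomial
$k+y_{j_1}+\dots+y_{j_l}$ of coordinate $i$, where $k\in\Nat$, create a
context-free production $Y_i\to a^k\,Y_{j_1}\cdots Y_{j_l}$. By induction on
$n$, coordinate $i$ of $z_n$ is the greatest length of a word derived from
$Y_i$ using at most $n$ levels of productions ($\bot$ if there is none). So
coordinate $i$ of $z_\infty$ is $\bot$ exactly when the language of $Y_i$ is
empty, and is $\infty$ exactly when this language is infinite. Both conditions
are decidable~\cite{HU79}.
\end{proof}

The rest of the section proves Lemma~\ref{lem:lower}. The idea is to represent
$v\in\W$ by a \emph{point}, which records $\min(v,1)$, and a \emph{tangent}
$d$, which approximates $v$. Since $+$ is the product of our semiring, the
Leibniz rule suggests the following tangent for $v+v'$:
\[
  \bigl(d+\min(v',1)\bigr)\vee\bigl(\min(v,1)+d'\bigr).
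\]
Unlike $v+v'$, this is linear over the semiring once the points are fixed. Now,
there are only three points, and a linear function of a number is determined by
one coefficient. A function of a ground argument can therefore be stored as a
tuple, which is why the order drops.

\subsection*{The translation}

For $v\in\W$ let $\pt v=(p_0,p_1)$, where $p_i=0$ if $v\ge i$, and $p_i=\bot$
otherwise. The possible pairs are $\pt\bot\le\pt0\le\pt1$. Put
\[
  |p|=p_0\vee(1+p_1),\qquad
  p\oplus p'=\bigl(p_0+p'_0,\ (p_0+p'_1)\vee(p_1+p'_0)\bigr).
\]
Then
\begin{equation}\label{eq:points}
  |\pt v|=\min(v,1),\qquad
  \pt v\vee\pt{v'}=\pt{v\vee v'},\qquad
  \pt v\oplus\pt{v'}=\pt{v+v'} .
\end{equation}

For each sort $\alpha$ we define a type $P_\alpha$ of points and a type
$D_\alpha$ of tangents:
\begin{align*}
  P_\oo&=\oo\times\oo, &
  P_{\alpha\to\beta}&=\alpha\Rightarrow\bigl(P_\beta\times(\alpha\multimap D_\beta)\bigr),\\
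  D_\oo&=\oo, &
  D_{\alpha\to\beta}&=\alpha\Rightarrow D_\beta .
\end{align*}
Here $\alpha\Rightarrow A$ stores functions of a point, and
$\alpha\multimap A$ stores linear functions of a tangent. These types, with
their abstraction and application, are the following abbreviations:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & \text{if }\alpha\neq\oo & \text{if }\alpha=\oo\\\hline
 \alpha\Rightarrow A & P_\alpha\to A & A\times A\times A\\
 \lambda^\pp p.M & \lambda p.M &
   \bigl(M[\pt\bot/p],\ M[\pt0/p],\ M[\pt1/p]\bigr)\\
 M\cdot p & M\,p &
   M_\bot\vee(p_0+M_0)\vee(p_1+M_1),\ \text{ for }M=(M_\bot,M_0,M_1)\\\hline
 \alpha\multimap A & D_\alpha\to A & A\\
 \lambda^\dd d.M & \lambda d.M & M[0/d]\\
 M\bullet d & M\,d & d+M
\end{array}
\]
Let $\alpha^\dagger=P_\alpha\times D_\alpha$. The order bound of
Lemma~\ref{lem:lower} follows by induction on the sort. Indeed, in both columns
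$\alpha\Rightarrow A$ and $\alpha\multimap A$ have order at most
$\max(\ord(\alpha),\ord(A))$, so $(\alpha\to\beta)^\dagger$ has order at most
$\max(\ord(\alpha),\ord(\beta)-1)=\ord(\alpha\to\beta)-1$.

A term $M$ of sort $\alpha$ \emph{not containing the constant $1$} is
translated to terms $M^\pp$ of type $P_\alpha$ and $M^\dd$ of type $D_\alpha$.
For a variable $x$, both $x^\pp$ and $x^\dd$ are new variables. The other
clauses are as follows, where $c\in\{\bot,0\}$, and $\vec y$ lists the free
variables of $\lambda x.M$:
\begin{align*}
 c^\pp&=\pt c, & c^\dd&=\bot,\\
 (M\vee N)^\pp&=M^\pp\vee N^\pp, & (M\vee N)^\dd&=M^\dd\vee N^\dd,\\
 (M+N)^\pp&=M^\pp\oplus N^\pp, &
   (M+N)^\dd&=(M^\dd+|N^\pp|)\vee(|M^\pp|+N^\dd),\\
 (M\,N)^\pp&=\pi_1(M^\pp\cdot N^\pp), &
   (M\,N)^\dd&=(M^\dd\cdot N^\pp)\vee\bigl(\pi_2(M^\pp\cdot N^\pp)\bullet N^\dd\bigr),
\end{align*}
\[
 (\lambda x.M)^\pp=\lambda^\pp x^\pp.\bigl(M^\pp,\ \lambda^\dd x^\dd.M^\dd[\bot/\vec y^{\,\dd}]\bigr),
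 \qquad
 (\lambda x.M)^\dd=\lambda^\pp x^\pp.M^\dd[\bot/x^\dd].
\]
In words, an abstraction splits the tangent of its body into the contribution
of the argument and that of the remaining variables, and an application puts
the two parts together again. Note that no tangent variable is free in $M^\pp$.

\subsection*{Linearity}

The splitting is harmless because $M^\dd$ is linear in the tangent variables.
To make this precise, we define \emph{good} points and an equivalence $\equiv$
on tangents by simultaneous induction on the sort.
\begin{itemize}
\item At sort $\oo$ the good points are $\pt\bot,\pt0,\pt1$, and $\equiv$ is
      equality.
\item At sort $\alpha\to\beta$, we have $d\equiv d'$ if
      $d\cdot p'\equiv d'\cdot p'$ for all good points $p'$ of sort $\alpha$.
      A point $p$ is good if, for all these $p'$, the point $\pi_1(p\cdot p')$
      is good and the function $d\mapsto\pi_2(p\cdot p')\bullet d$ is linear.
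\end{itemize}
Here a function $g$ between tangents, or tuples of tangents, is \emph{linear}
if
\[
  d\equiv\bigvee_{i}(s_i+d_i)
  \quad\text{implies}\quad
  g(d)\equiv\bigvee_{i}(s_i+g(d_i))
\]
for every finite, possibly empty, family of numbers $s_i\in\W$ and
arguments~$d_i$.

In both columns of the table, $d\mapsto d\cdot p$ commutes with $\bot$, $\vee$,
and $s+(\cdot)$. It follows that $\equiv$ is a congruence for these operations,
and that $d\mapsto d\cdot p$ is linear for good $p$. Projections and the
constant function $\bot$ are linear. Linearity is preserved by tupling,
composition, $\vee$, $s+(\cdot)$, and passing to a pointwise equivalent
function. Moreover, the abbreviations satisfy the beta laws
\begin{equation}\label{eq:beta}
  (\lambda^\pp p.f(p))\cdot p'=f(p')\ \text{ for good }p',
  \qquad
  (\lambda^\dd d.g(d))\bullet d'\equiv g(d')\ \text{ for linear }g .
\end{equation}
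Only the case $\alpha=\oo$ needs an argument. The first left-hand side is then
the maximum of $f(p)$ over good $p\le p'$, and $f$ is monotone. The second one
is $d'+g(0)\equiv g(d'+0)$.

Below we do not distinguish a term from its value under the valuation being
considered.

\begin{claim}\label{cl:linear}
If the point variables are given good values, then $M^\pp$ is good, and $M^\dd$
is a linear function of the tuple of tangent variables.
\end{claim}

\begin{proof}
Induction on $M$. For variables, constants, $\vee$, and $+$ we
use~\eqref{eq:points} and the above closure properties. For $M\,N$, the points
$M^\pp$ and $N^\pp$ are good. So $\pi_1(M^\pp\cdot N^\pp)$ is good, and
$(M\,N)^\dd$ is the maximum of two compositions of linear functions.

Consider $\lambda x.M$. Let $x^\pp$ have any good value $p$, and let
$g(\vec d,d)$ be the value of $M^\dd$ for $\vec y^{\,\dd}=\vec d$ and
$x^\dd=d$. By the induction hypothesis $M^\pp$ is good and $g$ is linear, hence
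$g(\bot,\cdot)$ and $g(\cdot,\bot)$ are linear as well. By~\eqref{eq:beta},
\begin{equation}\label{eq:abs}
  (\lambda x.M)^\pp\cdot p=(M^\pp,\ell)
  \ \text{ with }\ \ell\bullet d\equiv g(\bot,d)\text{ for all }d,
  \qquad
  (\lambda x.M)^\dd\cdot p=g(\vec d,\bot).
\end{equation}
Since $p$ is an arbitrary good point, the first equality shows that
$(\lambda x.M)^\pp$ is good. The second one, together with the definition of
$\equiv$, shows that $(\lambda x.M)^\dd$ is linear in~$\vec d$.
\end{proof}

\subsection*{Correctness}

For $v\in\sem\alpha$ we write $v\sim(p,d)$ if $p$ is good and
\begin{itemize}
\item for $\alpha=\oo$, we have $p=\pt v$ and $d+1\le v\le2^d$;
\item for a function sort $\alpha$, whenever $v'\sim(p',d')$, we have
\[
  v(v')\sim\Bigl(\pi_1(p\cdot p'),\ \
     (d\cdot p')\vee\bigl(\pi_2(p\cdot p')\bullet d'\bigr)\Bigr).
\]
\end{itemize}
Two properties follow by induction on the sort. First, $v\sim(p,d)$ remains
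true when $d$ is replaced by an equivalent tangent, because $\equiv$ is a
congruence. Second, $\bot\sim(\bot,\bot)$, because $\bot\cdot p'=\bot$ and
$\bot\bullet d'=\bot$. We now have items (1) and (2) of Lemma~\ref{lem:lower}.

\begin{claim}\label{cl:related}
If the values of variables satisfy $x\sim(x^\pp,x^\dd)$ for every $x$ free in
$M$, then $M\sim(M^\pp,M^\dd)$.
\end{claim}

\begin{proof}
Induction on $M$; the point $M^\pp$ is good by Claim~\ref{cl:linear}. The cases
of variables, constants, and applications are immediate from the definition of
$\sim$. For $\vee$ and $+$ the points are correct by~\eqref{eq:points}, and for
$\vee$ the inequalities follow by taking maxima.

For $+$, let $d_i+1\le v_i\le2^{d_i}$ for $i=1,2$, and let
\[
  d=\bigl(d_1+\min(v_2,1)\bigr)\vee\bigl(\min(v_1,1)+d_2\bigr).
\]
Since $\min(v_i,1)\le v_i$, we have $d+1\le v_1+v_2$. The bound
$v_1+v_2\le2^d$ is trivial if some $v_i$ is $\bot$. If $v_2=0$, it follows from
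$d\ge d_1$, and the case $v_1=0$ is symmetric. If $v_1,v_2\ge1$, then
$d=(d_1\vee d_2)+1$, and $v_1+v_2\le2^{d_1}+2^{d_2}\le2^d$.

For $\lambda x.M$, take any $v\sim(p,d)$, and use these as the values of
$x,x^\pp,x^\dd$. In the notation of~\eqref{eq:abs}, we have to show that
$M\sim\bigl(M^\pp,\ g(\vec d,\bot)\vee(\ell\bullet d)\bigr)$. The induction
hypothesis gives $M\sim(M^\pp,g(\vec d,d))$, and the two tangents are
equivalent by linearity of $g$:
\[
  g(\vec d,\bot)\vee(\ell\bullet d)
  \ \equiv\ g(\vec d,\bot)\vee g(\bot,d)
  \ \equiv\ g(\vec d,d).\qedhere
\]
\end{proof}

To obtain item (3), take the terms defining $f$, and replace the constant $1$
by a fresh variable $e$. Translate each of these terms, and then substitute
$\pt1$ for $e^\pp$ and $0$ for $e^\dd$. Since $1\sim(\pt1,0)$,
Claim~\ref{cl:related} shows that the resulting function $f^\dagger$ is as
required. This proves Lemma~\ref{lem:lower}.

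\begin{exam}
Consider $\lambda x.x+1$, $\lambda x.x+x$, and $\lambda x.x\vee1$. Applied to
an argument $(\pt1,d)$, their translations all return the point $\pt1$, with
tangents $1\vee(d+1)$, $d+1$, and $0\vee d$, respectively. Let us iterate the
functions $n$ times, starting from $1\sim(\pt1,0)$. The values are $n+1$,
$2^n$, and $1$, while the tangents are $n$, $n$, and $0$. In particular, both
bounds in $d+1\le v\le2^d$ are attained.
\end{exam}

\section{Proof of the main theorem}\label{sec:main}

We need two known results on plain MSO. A \emph{parity automaton} has finitely
many states, one of them initial, a priority for each state, and transitions
$(q,a,q_1,\dots,q_r)$, where $a$ is a letter of rank $r\ge0$. A run labels the
nodes of a tree by states, using a transition at every node. It is
\emph{accepting} if on every infinite branch the least priority seen infinitely
often is even.

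\begin{fact}[Rabin~\cite{Rab69}; see also~\cite{Tho97}]\label{fact:rabin}
From an MSO formula $\psi(\Xv_1,\dots,\Xv_k)$ and a ranked alphabet one can
construct a parity automaton which has an accepting run from its initial state
on a tree $T$ with marked sets $X_1,\dots,X_k$ exactly when
$T\models\psi(X_1,\dots,X_k)$.
\end{fact}

\begin{fact}[logical reflection~\cite{BCOS10,BCOS21}]\label{fact:reflection}
From an MSO sentence $\psi$ and a scheme generating $T$ one can construct a
scheme generating $T$ with the set
$\{u\mid T{\restriction}_u\models\psi\}$ marked.
\end{fact}

Lemma~\ref{lem:regular} yields a quantitative counterpart of
Fact~\ref{fact:reflection}. A \emph{weighting} of a ranked alphabet consists of
a finite set $Q$ and, for each letter $a$ of rank $r$, a tuple of polynomials
$f_a\colon(\W^Q)^r\to\W^Q$. It assigns to a tree $T$ the vector
$\val(T)=\sup_n\val_n(T)$, where
\[
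  \val_0(T)=\val_n(\omega)=\bot,\qquad
  \val_{n+1}(a(T_1,\dots,T_r))=f_a(\val_n(T_1),\dots,\val_n(T_r)).
\]

\begin{lem}\label{lem:mark}
From a scheme generating $T$, a weighting, and $q\in Q$, one can construct a
scheme generating $T$ with the set
$\{u\mid\val(T{\restriction}_u)_q=\infty\}$ marked.
\end{lem}

This lemma allows us to eliminate one \U quantifier.

\begin{lem}\label{lem:eliminate}
From an MSO formula $\psi(\Fv,\Yv_1,\dots,\Yv_k)$ and a scheme generating $T$
one can construct an MSO formula $\chi(\Yv_1,\dots,\Yv_k)$ and a scheme
generating an expansion $T'$ of $T$ such that, for all finite sets
$Y_1,\dots,Y_k$,
\[
  T\models\U\Fv.\psi(\Fv,Y_1,\dots,Y_k)
  \quad\text{if and only if}\quad
  T'\models\chi(Y_1,\dots,Y_k).
\]
\end{lem}

Before proving the two lemmata, let us deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as $\varphi$ contains \U, choose a subformula $\U\Fv.\psi$ with $\psi$
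in MSO, and apply Lemma~\ref{lem:eliminate}. All free variables of this
subformula range over finite sets, so replacing it by $\chi$, and the tree by
$T'$, does not change the truth value of $\varphi$. As $\chi$ has no new free
variables, the result is again in \logic. We end with an MSO sentence. To
evaluate it, we apply Fact~\ref{fact:reflection}, and run the resulting scheme
until it outputs the label of the root.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
We first express the least-fixed-point semantics of the scheme as an evaluator,
and then build the function $h$ of Lemma~\ref{lem:regular} into the scheme.

\smallskip\noindent\emph{The evaluator.}
Let $C$ be the set of symbols of the scheme, and let $\Ss$ consist of their
sorts and all sorts occurring inside these. For a sort $\alpha$, let
$\widehat\alpha$ be the type obtained by replacing $\oo$ with the product of
$|Q|$ copies of $\oo$. Take $A=\prod_{\alpha\in\Ss}\widehat\alpha$. We regard
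an element of $\sem{\widehat\alpha}$ as an element of $\sem A$ whose other
components are $\bot$. Define
\[
  \app(x,y)_\beta=\bigvee_{\alpha\,:\,(\alpha\to\beta)\in\Ss}x_{\alpha\to\beta}(y_\alpha),
  \qquad \out(x)=(x_\oo)_q .
\]
On arguments of matching sorts, $\app$ is ordinary application. For a letter
$a$, let $\step(z)(a)$ be the curried form of $f_a$. For a nonterminal $N$, let
$\step(z)(N)$ be the value of $\lambda x_1\dots\lambda x_k.K_N$, where a
variable of sort $\alpha$ is given type $\widehat\alpha$, and a symbol $c$ of
sort $\alpha$ is read as $z(c)_\alpha$. All three functions are definable, so
they form an evaluator $\Ee$.

For every closed applicative term $K$ of sort $\oo$ we have
\begin{equation}\label{eq:adequacy}
  \Ee_\infty(K)=\val(\BT(K)).
\end{equation}
We recall the standard argument. Since $z_\infty$ is a fixed point of $\step$,
rewriting preserves $\Ee_\infty$, and
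$\Ee_\infty(a\,K_1\cdots K_r)=f_a(\Ee_\infty(K_1),\dots,\Ee_\infty(K_r))$.
Hence $\val_n(\BT(K))\le\Ee_\infty(K)$, by induction on $n$.

For the converse, relate values to closed terms. At sort $\oo$ let $v\preceq K$
mean $v\le\val(\BT(K))$, and at a function sort let it mean that
$v(v')\preceq K\,K'$ whenever $v'\preceq K'$. We check that $z_n(c)\preceq c$,
by induction on $n$. For $n=0$, note that $\bot$ is related to every term. In
the induction step, $f_a\preceq a$ holds by continuity of $f_a$. For a
nonterminal $N$, take $v_i\preceq K_i$. Since application preserves $\preceq$,
we get $z_{n+1}(N)\,v_1\cdots v_k\preceq K_N[K_1/x_1,\dots,K_k/x_k]$, and the
latter term has the same tree as $N\,K_1\cdots K_k$. It follows that
$\Ee_n(K)\preceq K$ for all $n\in\Nat$, which completes the proof
of~\eqref{eq:adequacy}.

\smallskip\noindent\emph{The new scheme.}
Apply Lemma~\ref{lem:regular} to $\Ee$, and let $H=\{1,\dots,m\}$.
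By~\eqref{eq:adequacy}, we have $h(K)\in H_\infty$ exactly when
$\val(\BT(K))_q=\infty$. The new scheme passes each argument together with its
image under $h$. An element $j\in H$ is encoded by a nonterminal $S_j$ with the
rule $S_j\,y_1\cdots y_m\to y_j$, where all $y_i$ have sort $\oo$. Let $\sigma$
be the sort of $S_j$, and put $\overline\oo=\oo$ and
$\overline{\alpha\to\beta}=\sigma\to\overline\alpha\to\overline\beta$. For each
symbol $c$ of sort $\alpha$ we introduce a nonterminal $\overline c$ of sort
$\overline\alpha$, and we translate closed terms by
\[
  \overline{K\,L}=\overline K\ S_{h(L)}\ \overline L .
\]
Given $\vec\jmath\in H^k$, the same clause translates terms with variables
$x_1,\dots,x_k$, if we put $h(x_i)=j_i$ and let $\overline{x_i}$ be a variable
of the translated sort. For a symbol $c$ with $k$ arguments, let
\[
  B_{c,\vec\jmath}=
  \begin{cases}
    \overline{K_N} & \text{if $c$ is a nonterminal $N$},\\
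    (a,b)\,\overline{x_1}\cdots\overline{x_k} & \text{if $c$ is a letter $a$},
  \end{cases}
\]
where the bit $b$ tells whether $h(a\,x_1\cdots x_k)\in H_\infty$. The rule for
$\overline c$ is
\[
  \overline c\ s_1\,\overline{x_1}\cdots s_k\,\overline{x_k}\to B_{c,\varepsilon},
\]
where $\varepsilon$ is the empty sequence, and for $\vec\jmath\in H^i$ with
$i<k$ we define
$B_{c,\vec\jmath}=s_{i+1}\,B_{c,\vec\jmath\,1}\cdots B_{c,\vec\jmath\,m}$.
Thus the rule performs a case distinction on $s_1,\dots,s_k$.

Consider a closed term $K=c\,K_1\cdots K_k$ of sort $\oo$. Its translation
rewrites to $B_{c,\vec\jmath}$ with $j_i=h(K_i)$, and with $\overline{K_i}$
substituted for $\overline{x_i}$. If $c=N$, this is the translation of
$K_N[K_1/x_1,\dots,K_k/x_k]$, because $h$ is compositional. If $c=a$, this is
$(a,b)\,\overline{K_1}\cdots\overline{K_k}$, where $b$ tells whether
$h(K)\in H_\infty$. Hence the new scheme, started from $\overline{N_0}$,
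generates $T$ with the required marks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eliminate}]
Let $\Aa$ be a parity automaton for $\psi$, given by Fact~\ref{fact:rabin}, and
let $Q$ be its set of states. Call a finite set $X$ of nodes of
$T{\restriction}_u$ a \emph{$(u,q)$-set} if $\Aa$ has an accepting run from $q$
on $T{\restriction}_u$, with $X$ taken as $\Fv$ and with all $\Yv_i$ empty. Let
$\size(u,q)\in\W$ be the supremum of the sizes of $(u,q)$-sets. We first mark,
for every $q$, the nodes $u$ with $\size(u,q)=\infty$.

Existence of an accepting run is expressible in MSO. So, using
Fact~\ref{fact:reflection} once for each state, we can add to the label of
every node $u$ the set $E$ of those $q$ for which $\emptyset$ is a $(u,q)$-set.
Let $T_1$ be the resulting tree. Define a weighting by
\[
  f_{(a,E)}(x_1,\dots,x_r)_q
  = e_q\vee\bigvee\bigl(b+(x_1)_{q_1}+\dots+(x_r)_{q_r}\bigr),
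\]
where $e_q$ is $0$ if $q\in E$ and $\bot$ otherwise, and where the maximum
ranges over all transitions of $\Aa$ of the form
$(q,(a,b,0,\dots,0),q_1,\dots,q_r)$, with $b\in\{0,1\}$.

We claim that $\val(T_1{\restriction}_u)_q=\size(u,q)$. The parity condition
does not depend on the first state of a branch. Therefore the $(u,q)$-sets are
exactly the sets obtained by choosing a transition as above, taking the union
of some $(ui,q_i)$-sets over the children $ui$ of $u$, and adding $u$ if $b=1$.
Two inductions on $n$ now prove the claim:
\begin{itemize}
\item $\val_n(T_1{\restriction}_u)_q$ is either $\bot$ or the size of some
      $(u,q)$-set;
\item a $(u,q)$-set whose nodes all lie at distance less than $n$ from $u$ has
      size at most $\val_{n+1}(T_1{\restriction}_u)_q$ (for $n=0$ the set is
      empty, and we use $e_q$).
\end{itemize}
Applying Lemma~\ref{lem:mark} once for each state, we obtain a scheme
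generating an expansion $T'$ of $T$, in which the label of $u$ tells for which
$q$ we have $\size(u,q)=\infty$.

Let $\chi(\Yv_1,\dots,\Yv_k)$ say the following, which is expressible in MSO
over $T'$:
\begin{quote}
there are a finite set $X$, an accepting run $\rho$ of $\Aa$ from the initial
state on $T$ marked with $X,\Yv_1,\dots,\Yv_k$, and a node $u$, such that no
$\Yv_i$ meets the subtree at $u$, and $\size(u,\rho(u))=\infty$.
\end{quote}
Suppose that $\chi(Y_1,\dots,Y_k)$ holds. In the subtree at $u$ we can replace
$X$ by an arbitrarily large $(u,\rho(u))$-set, and $\rho$ by the corresponding
run. The whole run remains accepting, so $\U\Fv.\psi$ holds.

Conversely, let $X_1,X_2,\dots$ be finite sets with $|X_j|\ge j$ such that
$\psi(X_j,Y_1,\dots,Y_k)$ holds, and let $\rho_j$ be accepting runs witnessing
this. Since the sets $Y_i$ are finite, all their nodes have depth less than
some $n$. There are finitely many nodes of depth at most $n$. Hence, for some
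node $u$ of depth $n$, the parts of the sets $X_j$ lying in the subtree at $u$
have unbounded size. As $Q$ is finite, this remains true when we keep only
those $j$ for which $\rho_j(u)$ is a suitably chosen state $q$. These parts are
then $(u,q)$-sets, so $\size(u,q)=\infty$, and any remaining pair $X_j,\rho_j$
witnesses $\chi$.
\end{proof}

\section{Extensions}\label{sec:ext}

The elimination of \U in the proof of Theorem~\ref{thm:main} never uses the
assumption that $\varphi$ is a sentence. We thus also recover the selection and
reflection properties of \logic, by the same short argument as
in~\cite[Section~5]{Par20a}.

\begin{thm}[Parys~\cite{Par20a}]\label{thm:selection}
Given a scheme generating $T$ and an \logic formula $\varphi(\Xv)$ satisfied by
some set of nodes of $T$, one can construct a scheme generating $T$ with one
such set marked.
\end{thm}

\begin{proof}
By repeated use of Lemma~\ref{lem:eliminate}, we replace $\varphi$ by an
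equivalent MSO formula over an expansion of $T$. For MSO formulae the statement
is the effective selection theorem of Carayol and Serre~\cite{CS12}. We apply
it, and erase the auxiliary marks by renaming letters in the resulting scheme.
\end{proof}

Reflection is the special case in which $\varphi(\Xv)$ says that $\Xv$ consists
of exactly the nodes having a given \logic property.

The argument of Section~\ref{sec:order} deals with one quantity at a time,
which is all that \logic requires. We do not reprove the results
of~\cite{Par20b} on simultaneous unboundedness of several quantities, nor the
optimal complexity bounds established there.

\end{document}
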